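\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of the MMP for semi-stable fourfolds]{A short proof of the MMP for semi-stable fourfolds in mixed characteristic}
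\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xie and Xue that, granted log resolutions, the MMP with scaling holds for semi-stable fourfolds over a mixed characteristic DVR with perfect residue field of characteristic $p>5$. The argument shows that every MMP in this setting terminates, with or without scaling.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Minimal Model Program (MMP) for threefolds is now available both in characteristic $p>5$ \cite{HX15,Bir16,BW17,Wal18} and in mixed characteristic \cite{BMP+20,TY20}. Much less is known for fourfolds, and most results depend on resolution of singularities. Hacon and Witaszek \cite{HW20} constructed a class of four-dimensional flips, and used it to run the semi-stable MMP for pairs with standard coefficients and non-negative Kodaira dimension. Xie and Xue \cite{XX21} removed both restrictions for the MMP with scaling in mixed characteristic. More recently, Waldron \cite{Wal26} proved the cone theorem for effective fourfold pairs.

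The aim of this article is a simpler proof of \cite[Theorem 1.1]{XX21}. We work under the same standing hypothesis as \cite{HW20,XX21}: every log pair on a variety birational to the fourfold $X$ below has a log resolution, obtained by successive blow-ups along the non-snc locus.

\begin{thm}\label{thm: main}
Let $R$ be a discrete valuation ring of mixed characteristic whose residue field is perfect of characteristic $p>5$. Let $(X,\Delta)$ be a $\bQ$-factorial dlt pair of dimension four with an $\bR$-boundary, projective over $R$, whose special fiber satisfies $\Supp X_s\subseteq\lf\Delta\rf$.

Then a $(K_X+\Delta)$-MMP over $\Spec R$ can be run with an arbitrary choice of extremal rays, and also with scaling of any ample $\bR$-divisor $A$. Every such MMP terminates, and its output is
\begin{enumerate}
\item a minimal model, if $K_X+\Delta$ is pseudo-effective;
\item a Mori fiber space, if $K_X+\Delta$ is not pseudo-effective.
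\end{enumerate}
\end{thm}

The statement with scaling is the theorem of Xie and Xue. Each of the three main parts of its proof becomes simpler.

\smallskip

\emph{Termination.} In \cite[Section 3]{XX21}, a difficulty function is studied on every stratum of $\lf\Delta\rf$, and the flips are then lifted to a threefold MMP with scaling, in positive or in mixed characteristic. We start instead from the generic fiber, where flips terminate because the characteristic is zero. After that, each flip destroys or creates a surface in the special fiber. A new surface gives a divisor of log discrepancy less than one along which the uniformizer has bounded order. Away from the horizontal part of $\lf\Delta\rf$ there are only finitely many such divisors. No auxiliary MMP is run on any stratum.

\emph{Contractions.} As in \cite[Proposition 5.1]{HW20} and \cite[Proposition 4.1]{XX21}, we glue semiample divisors along the components of $X_s$. We order these components by their degrees on the extremal ray, which makes the connectedness needed for gluing immediate. This replaces a four-dimensional dlt modification, a tie-breaking argument, and the connectedness theorem of \cite{NT20}.

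\emph{Flips.} In \cite{XX21}, flips with standard coefficients are taken from the proof of the semi-stable MMP \cite[Theorem 1.2]{HW20}. We quote only the special flips on which that proof rests (Theorem \ref{thm: special flips}). The reduction to them uses the fact that the class group of the base of a flipping contraction has rank one modulo Cartier divisors. No four-dimensional MMP or termination theorem is quoted.

\smallskip

Several ideas are borrowed. The inequality for the dimensions of the flipping and flipped loci, and the plan of counting first the created and then the destroyed surfaces, come from \cite[Section 5-1]{KMM87}. They were developed in \cite{AHK07}, whose method is used in \cite{HW20} for effective pairs. Step 1 in Section \ref{sec: termination} is an easy case of Shokurov's special termination (see \cite{Fuj07}). Termination of arbitrary flips was proved by Fujino \cite{Fuj05} for semi-stable fourfolds in characteristic zero, and by Stigant \cite{Sti21} for threefolds over a positive-dimensional base. Constructing a flip by an MMP on a resolution is Shokurov's method, and the search for boundary components of opposite signs follows \cite{HW19,HW20,TY20}. Lemma \ref{lem: scaling} and the induction on the coefficients in Theorem \ref{thm: flips} are arguments of Birkar \cite{Bir10,Bir16}. That induction and Proposition \ref{prop: cone} appear in much the same form in \cite{XX21}.

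We do not revisit the results of \cite{XX21} in equal characteristic or over Dedekind schemes.

\section{Preliminaries}

We fix $R$ as in Theorem \ref{thm: main}, with uniformizer $\varpi$ and residue field $k$. The points of $\Spec R$ are $s$ and $\eta$. Ampleness, nefness and $\NE(X)$ are relative to $\Spec R$ unless another base is named. A subvariety is \emph{vertical} if it lies in the special fiber, and \emph{horizontal} otherwise. Normalization is denoted by $S^\nu\to S$.

Our terminology is that of \cite{KM98,Kol13}, except that $a(E,X,\Delta)$ is the \emph{log} discrepancy. Boundaries have real coefficients. An \emph{lc place} is a divisor of log discrepancy zero, and its center is an \emph{lc center}. A pair is dlt if it is lc, and snc at the generic point of each lc center. The negativity lemma is \cite[Lemma 3.39]{KM98}; see \cite{BMP+20} for excellent schemes.

All fourfolds that we consider are birational to the one in Theorem \ref{thm: main}. If $W$ is such a normal projective fourfold and $B$ is a reduced divisor on it, the standing hypothesis gives a \emph{thrifty} projective log resolution of $(W,B)$, that is, one which is an isomorphism over the generic point of every stratum of the snc locus. (If $K_W+B$ is not $\bQ$-Cartier, first add to $B$ a member of $|H-K_W-B|$ avoiding these finitely many points, with $H$ sufficiently ample.)

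\begin{defn}
A dlt pair $(X,\Delta)$, flat and projective over $R$, is \emph{admissible} if $\Supp X_s\subseteq\lf\Delta\rf$ and there is a projective birational morphism $\pi:Y\to X$ with $Y$ regular and $\Supp\Delta_Y\cup\Supp Y_s$ snc, where $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$.
\end{defn}

For our fourfolds the existence of $\pi$ is automatic, so the pair in Theorem \ref{thm: main} is admissible. The next two lemmas are standard.

\begin{lem}\label{lem: codim two}
Let $(X,\Delta)$ be admissible and let $b_j$ be the coefficients of $\Delta$. Let $S$ be a component of $X_s$, and $F\subseteq S$ a subvariety of codimension two in $X$ which is not an lc center. Then no other component of $\lf\Delta\rf$ contains $F$, and there is a divisor $E$ over $X$ with center $F$ such that $\ord_E\varpi\le\ord_S\varpi$ and
\[
a(E,X,\Delta)\in\Lambda:=\Big\{\frac{1-\sum r_jb_j}{m}\ \Big|\ m\in\bZ_{>0},\ r_j\in\bZ_{\ge0}\Big\}.
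\]
\end{lem}

\begin{proof}
Localizing at the generic point of $F$ gives a plt surface germ. By the classification of such germs \cite[3.35--3.36]{Kol13}, $\lf\Delta\rf=S$ is regular there. If the germ is regular, let $E$ be the blow-up of its closed point and put $m=1$. Otherwise let $E$ be the exceptional curve of the minimal resolution that meets the strict transform of $S$, and let $m$ be the determinant of the dual graph. In both cases, by the same classification, $a(E,X,S)=1/m$ and $m$ times any Weil divisor is Cartier. Hence $a(E,X,\Delta)\in\Lambda$.

In the first case $\ord_ES=1$, and in the second $\ord_ES=a(E,X,0)-1/m<1$. Since $X_s=(\ord_S\varpi)S$ on the germ, we get $\ord_E\varpi\le\ord_S\varpi$.
\end{proof}

Note that $\Lambda$ has only finitely many elements above any positive number.

\begin{lem}\label{lem: adjunction}
Let $(X,\Delta)$ be an lc pair with a log resolution, let $S$ be a component of $\lf\Delta\rf$, and write $K_{S^\nu}+\Delta_{S^\nu}=(K_X+\Delta)|_{S^\nu}$.
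\begin{enumerate}
\item The pair $(S^\nu,\Delta_{S^\nu})$ is lc. If $(X,\Delta)$ is dlt, then it is dlt, and it is klt if moreover $\lf\Delta\rf=S$.
\item If $(X,\Delta)$ is admissible and $S$ is horizontal, then $(S^\nu,\Delta_{S^\nu})$ is admissible, and each component of $(S^\nu)_s$ maps onto an lc center of $(X,\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_Y$ be the strict transform of $S$ on the resolution $Y$. The different $\Delta_{S^\nu}$ is effective, and its crepant pullback to $S_Y$ is the snc divisor $(\Delta_Y-S_Y)|_{S_Y}$ \cite[Section 4.1]{Kol13}. Thus the pair is lc, and its lc centers map onto lc centers of $(X,\Delta)$ properly contained in $S$. This gives (1).

In (2), the required resolution is $S_Y\to S^\nu$. A component of $S_s$ has codimension two in $X$ and lies on $S$ and on a component of $X_s$, so it is an lc center by Lemma \ref{lem: codim two}. Hence $(X,\Delta)$ is snc at its generic point, and its coefficient in the different is one.
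\end{proof}

We now state the results quoted from the literature, beginning with threefolds.

\begin{thm}[{\cite{KM98,BCHM10,Kaw92,Sho96}}]\label{thm: char 0}
Let $(V,B)$ be a projective $\bQ$-factorial dlt threefold pair over a field of characteristic zero.
\begin{enumerate}
\item If $(V,B)$ is klt and $L$ is a nef $\bQ$-divisor with $L-(K_V+B)$ ample, then $L$ is semiample.
\item $(K_V+B)$-flips exist, and every sequence of them is finite.
\end{enumerate}
\end{thm}

As usual, this reduces to an algebraically closed field. Semiampleness and finite generation are insensitive to field extension, and over the algebraic closure a sequence of flips lifts to a sequence of flips of a small $\bQ$-factorialization.

\begin{thm}[{\cite[Theorem 1.7]{Wal18}, \cite[Theorem 1.2]{BW17}}]\label{thm: char p}
Let $(V,B)$ be a projective lc threefold pair over an algebraically closed field of characteristic $p>5$.
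\begin{enumerate}
\item We have $\NE(V)=\NE(V)_{K_V+B\ge0}+\sum\bR_{\ge0}[C_j]$ for countably many curves $C_j$ with $-6\le(K_V+B)\cdot C_j<0$. For any ample $\bR$-divisor $H$, only finitely many $C_j$ are $(K_V+B+H)$-negative.
\item If $(V,B)$ is klt and $L$ is a nef $\bQ$-Cartier $\bQ$-divisor with $L-(K_V+B)$ ample, then $L$ is semiample.
\end{enumerate}
\end{thm}

Since $k$ is perfect, base change to $\bar k$ preserves normality and the lc and klt conditions.

\begin{thm}[{\cite[1.4 and Corollary 2.9]{Kee99}, \cite[Theorem 1.2]{Wit21}}]\label{thm: semiample}
Let $L$ be a line bundle on a scheme $V$ projective over $R$.
\begin{enumerate}
\item If $V$ is a $k$-scheme and $L$ becomes semiample after pullback by a finite universal homeomorphism, then $L$ is semiample.
\item Let $V=V_1\cup V_2$ be a reduced $k$-scheme, with $V_i$ closed and $L|_{V_i}$ semiample. Let $g$ be the contraction defined by $L|_{V_2}$. If $g|_{V_1\cap V_2}$ has connected geometric fibers, then $L$ is semiample.
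\item If $L|_{V_\eta}$ and $L|_{V_s}$ are semiample, then so is $L$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Lemma 2.1 and Section 4]{HW20}}]\label{thm: special flips}
Let $(X,\Delta)$ be a $\bQ$-factorial dlt pair of dimension four, projective over $R$.
\begin{enumerate}
\item For each component $S$ of $\lf\Delta\rf$, the map $S^\nu\to S$ is a universal homeomorphism.
\item Assume that the coefficients of $\Delta$ are standard, that is, equal to $1$ or of the form $1-\frac1m$. Let $f:X\to Z$ be a $(K_X+\Delta)$-flipping contraction with $\rho(X/Z)=1$. If $\lf\Delta\rf$ has an $f$-ample component and an $f$-anti-ample component, then the flip of $f$ exists.
\end{enumerate}
\end{thm}

We need (2) only when $\Delta$ is reduced.

\section{Termination of flips}\label{sec: termination}

This section is devoted to the following statement.

\begin{thm}\label{thm: termination}
For a $\bQ$-factorial admissible pair $(X,\Delta)$ of dimension four, every sequence of $(K_X+\Delta)$-flips over $R$ is finite.
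\end{thm}

In order to argue by induction on the dimension, we drop $\bQ$-factoriality and the condition on the Picard number.

\begin{defn}
A \emph{vertical flip} between admissible pairs $(X,\Delta)$ and $(X^+,\Delta^+)$ is a diagram
\[
X\xrightarrow{\ f\ }Z\xleftarrow{\ f^+}X^+
\]
of small birational contractions of projective $R$-schemes such that $f_*\Delta=f^+_*\Delta^+$, both $-(K_X+\Delta)$ and $K_{X^+}+\Delta^+$ are ample over $Z$, and $P:=f(\Exc f)$ is a non-empty subset of $Z_s$.
\end{defn}

\begin{lem}[{cf. \cite[Lemma 5-1-17]{KMM87}}]\label{lem: graph}
Given a vertical flip, let $u:W\to X$ and $v:W\to X^+$ be the projections from the normalized graph, and put $D=u^*(K_X+\Delta)-v^*(K_{X^+}+\Delta^+)$.
\begin{enumerate}
\item The divisor $D$ is effective, and $\Exc f$, $\Exc f^+$ and $\Supp D$ are the preimages of $P$. Hence $a(E,X,\Delta)\le a(E,X^+,\Delta^+)$ for all $E$, with strict inequality exactly when the center of $E$ on $Z$ lies in $P$.
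\item We have $\dim\Exc f+\dim\Exc f^+\ge\dim X-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Over an open subset of $Z$ where one of $f,f^+$ is an isomorphism, both log canonical divisors are pulled back from $Z$, so the other is an isomorphism by ampleness. By Zariski's main theorem, the fibers of $X$, $X^+$ and $W$ over points of $P$ are therefore connected and of positive dimension.

The map $W\to X\times_ZX^+$ is finite, so $-D$ is ample over $Z$. As $D$ is exceptional over $Z$, it is effective by the negativity lemma. Its support contains every curve contracted over $Z$, and (1) follows. A component of $D$ has dimension $\dim X-1$ and maps finitely to $\Exc f\times_k\Exc f^+$, which gives (2).
\end{proof}

\begin{prop}\label{prop: vertical}
In dimension $n\le4$ there is no infinite sequence of vertical flips.
\end{prop}

\begin{proof}
We use induction on $n$. There are no vertical flips if $n\le2$. Suppose that
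\[
X_i\xrightarrow{\ f_i\ }Z_i\xleftarrow{\ f_i^+}X_{i+1}\qquad(i\ge0)
\]
is an infinite sequence, with boundaries $\Delta_i$. Put $P_i=f_i(\Exc f_i)$, and let $T_i$ be the union of the horizontal components of $\lf\Delta_i\rf$.

\medskip

\textbf{Step 1.} After discarding finitely many flips, we may assume for all $i$ that
\begin{itemize}
\item[(a)] no lc center of $(X_i,\Delta_i)$ or of $(X_{i+1},\Delta_{i+1})$ maps into $P_i$, and
\item[(b)] $f_i(T_i)\cap P_i=\emptyset$.
\end{itemize}

Indeed, by Lemma \ref{lem: graph}(1), the lc centers on $X_{i+1}$ are the transforms of those lc centers on $X_i$ which do not map into $P_i$. Their number is finite, so it stabilizes, and this gives (a).

For (b), take a component of $T_0$, with transforms $S_i\subseteq X_i$, and consider
\begin{equation}\label{eq: restricted}
S_i^\nu\longrightarrow f_i(S_i)^\nu\longleftarrow S_{i+1}^\nu.
\end{equation}
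By (a) and Lemma \ref{lem: adjunction}(2), no divisor on $S_i^\nu$ or $S_{i+1}^\nu$ maps into $P_i$. Thus both maps are small and the differents correspond to each other. So either \eqref{eq: restricted} is a vertical flip, or both maps are isomorphisms. By induction the latter holds for $i\gg0$. For such $i$, the strict transform of $S_i$ on the normalized graph of $X_i\dashrightarrow X_{i+1}$ has normalization $S_i^\nu$. By Lemma \ref{lem: graph}(1), the preimage of $P_i$ in $S_i^\nu$ is then the support of an effective $\bR$-Cartier divisor. It contains no divisor, so it is empty.

\medskip

\textbf{Step 2.} Let $\mu$ be the largest multiplicity of a component of $(X_i)_s$, which is independent of $i$. We claim that the set $\cE$ of divisors $E$ over $X_0$ whose center is not contained in $T_0$, and which satisfy
\[
a(E,X_0,\Delta_0)<1\qquad\text{and}\qquad\ord_E\varpi\le\mu,
\]
is finite.

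Let $Y\to X_0$ be a resolution as in the definition of admissibility, and let $D_j$ be the components of $\Supp\Delta_Y\cup\Supp Y_s$. Put $a_j=a(D_j,X_0,\Delta_0)\ge0$ and $m_j=\ord_{D_j}\varpi\ge0$. For $E\in\cE$ and $w_j=\ord_ED_j$ we have
\[
a(E,X_0,\Delta_0)=a\Big(E,Y,\sum D_j\Big)+\sum a_jw_j,\qquad\ord_E\varpi=\sum m_jw_j.
\]
The number $a(E,Y,\sum D_j)$ is a non-negative integer, so it is zero. Now $E$ is reached by repeatedly blowing up its center \cite[Lemma 2.22]{Kol13}. Since $E$ is an lc place of an snc pair, all these centers are strata, and they are determined by the first one and the integers $w_j$. It therefore suffices to bound the $w_j$.

If $a_j=m_j=0$, then $D_j$ maps onto a horizontal lc center, hence into $T_0$, so $w_j=0$. The other $w_j$ are bounded because $\sum(a_j+m_j)w_j<1+\mu$.

\medskip

\textbf{Step 3.} We show that $\dim\Exc f_i^+\le n-3$ for $i\gg0$.

Suppose that $\Exc f_i^+$ has a component $F$ of dimension $n-2$. It is vertical, and by (a) it is not an lc center. Let $E$ be the divisor given by Lemma \ref{lem: codim two}. Then $\ord_E\varpi\le\mu$, and
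\[
0\le a(E,X_0,\Delta_0)\le a(E,X_i,\Delta_i)<a(E,X_{i+1},\Delta_{i+1})\le1.
\]
By (b), $F$ is disjoint from $T_{i+1}$, and $X_0\dashrightarrow X_{i+1}$ identifies neighborhoods of $T_0$ and $T_{i+1}$. Hence $E\in\cE$.

If this happened for infinitely many $i$, a single $E$ would occur infinitely often. The corresponding numbers $a(E,X_{i+1},\Delta_{i+1})$ would form a strictly increasing sequence of positive elements of $\Lambda$, which is impossible.

\medskip

\textbf{Step 4.} We may now assume that $\dim\Exc f_i^+\le n-3$ for all $i$. By Lemma \ref{lem: graph}(2), $\dim\Exc f_i\ge2$. So $n=4$, each flipping locus contains a surface, and no flipped locus does.

Let $S_0$ be a component of $(X_0)_s$, with transforms $S_i\subseteq X_i$, and let $\tilde S$ be its strict transform on a log resolution. The maps $\tilde S\dashrightarrow S_i^\nu$ extract no divisors. Whenever $\Exc f_i$ contains a surface of $S_i$, the number of divisors of $\tilde S$ that they contract increases. For some choice of $S_0$, this number is therefore unbounded.

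However, the contracted divisors are linearly independent in the finite-dimensional space $N^1(\tilde S)$. Indeed, a numerically trivial combination of them pulls back, on the normalized graph of $\tilde S\dashrightarrow S_i^\nu$, to a numerically trivial divisor exceptional over $S_i^\nu$, and this is zero by the negativity lemma. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: termination}]
Flips preserve $\bQ$-factoriality and the dlt property, hence also admissibility. On the generic fiber, each flip restricts to a flip or to an isomorphism. By Theorem \ref{thm: char 0}(2), all but finitely many of the flips are therefore vertical, and Proposition \ref{prop: vertical} applies.
\end{proof}

\section{Relative MMP over DVRs}

It remains to construct the steps of the MMP. We treat extremal rays, contractions and flips in turn, and then deduce Theorem \ref{thm: main}. A curve on $X_{\bar k}$ defines a class in $\NE(X)$ which is \emph{integral}, in the sense that every Cartier divisor has integer degree on it.

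\begin{prop}\label{prop: cone}
Let $(X,\Delta)$ be an lc fourfold pair, projective over $R$, with $\Supp X_s\subseteq\lf\Delta\rf$. For every ample $\bR$-divisor $H$ there are finitely many curves $C_j\subseteq X_{\bar k}$ with $-6\le(K_X+\Delta)\cdot C_j<0$ such that
\[
\NE(X)=\NE(X)_{K_X+\Delta+H\ge0}+\sum\bR_{\ge0}[C_j].
\]
In particular, each $(K_X+\Delta)$-negative extremal ray is spanned by such a curve.
\end{prop}

\begin{proof}
For each component $S$ of $X_s$, apply Lemma \ref{lem: adjunction}(1) and Theorem \ref{thm: char p}(1) to the components of $(S^\nu)_{\bar k}$. Let the $C_j$ be the images of the finitely many $(K_X+\Delta+H)$-negative curves so obtained. The right-hand side is closed and contains the class of every curve in $X_s$, so it equals $\NE(X)$.
\end{proof}

\begin{prop}\label{prop: contraction}
Let $(X,\Delta)$ be a $\bQ$-factorial admissible fourfold pair and $\Sigma$ a $(K_X+\Delta)$-negative extremal ray. Then there is a contraction $f:X\to Z$, with $Z$ projective over $R$, which contracts exactly the curves in $\Sigma$. Every $\bQ$-divisor that vanishes on $\Sigma$ is $\bQ$-linearly equivalent to a pullback from $Z$.
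\end{prop}

\begin{proof}
By Proposition \ref{prop: cone}, $\Sigma$ is rational and $\NE(X)=\Sigma+\cC$ for a closed convex cone $\cC$ with $\cC\cap\Sigma=0$. So the nef classes that vanish exactly on $\Sigma$ form a non-empty open cone in $\Sigma^\perp$. Let $L$ be a $\bQ$-divisor in this cone. It suffices to prove that every such $L$ is semiample: they then all define the same contraction, and any $\bQ$-divisor in $\Sigma^\perp$ is a difference of two of them. Passing to a multiple, we may assume that $L$ is Cartier and, by Kleiman's criterion, that $L-(K_X+\Delta)$ is ample.

Write $X_s=\sum_{i=1}^rm_iS_i$. For each $i$, choose a $\bQ$-boundary $\Delta'\le\Delta$ with $\lf\Delta'\rf=S_i$, so close to $\Delta$ that $L-(K_X+\Delta')$ is ample. It induces klt pairs on $X_\eta$ and on $S_i^\nu$. Hence $L|_{X_\eta}$ and $L|_{S_i^\nu}$ are semiample, by Theorems \ref{thm: char 0}(1) and \ref{thm: char p}(2). So is $L|_{S_i}$, by Theorems \ref{thm: special flips}(1) and \ref{thm: semiample}(1). Let $g_i$ be the contraction of $S_i$ that it defines.

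Number the components so that $S_1\cdot\Sigma\le\dots\le S_r\cdot\Sigma$. As $X_s\cdot\Sigma=0$, the partial sums $U_i=\sum_{j<i}m_jS_j$ satisfy
\[
U_i\cdot\Sigma\le0.
\]
Thus a curve in $\Sigma$ that meets $\Supp U_i$ is contained in it. The fibers of $g_i$ are connected and all their curves lie in $\Sigma$, so $S_i\cap\Supp U_i$ is a union of whole fibers of $g_i$. The restriction of $g_i$ to this set therefore has connected geometric fibers. By Theorem \ref{thm: semiample}(2) and induction on $i$, $L$ is semiample on $S_1\cup\dots\cup S_r$. We conclude by Theorem \ref{thm: semiample}(1) and (3).
\end{proof}

\begin{rem}\label{rem: MMP}
By linearity, $\bR$-divisors that vanish on $\Sigma$ descend as well. The usual arguments \cite[3.36, 3.37, 3.44]{KM98} now show that divisorial contractions and flips preserve the class of $\bQ$-factorial admissible fourfold pairs. The former lower the Picard number and the latter preserve it. By Theorem \ref{thm: termination}, \emph{an MMP for such a pair terminates, provided that the flips it calls for exist}. The same holds over any $Z$ projective over $R$, since $\NE(X/Z)$ is a face of $\NE(X)$.
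\end{rem}

The following lemma supplies the rays for an MMP with scaling.

\begin{lem}[{cf. \cite[Lemma 3.1]{Bir10}}]\label{lem: scaling}
Let $(X,\Delta)$ be a $\bQ$-factorial admissible fourfold pair, $X\to Z$ a morphism of projective $R$-schemes, and $A$ an $\bR$-divisor. Suppose that
\[
\lambda=\min\{t\ge0\mid K_X+\Delta+tA\text{ is nef over }Z\}
\]
exists and is positive. Assume either that $A$ is a $\bQ$-divisor, or that $A\ge0$ and $(X,\Delta+\lambda A)$ is lc. Then $K_X+\Delta+\lambda A$ vanishes on some $(K_X+\Delta)$-negative extremal ray of $\NE(X/Z)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of primitive integral generators of the $(K_X+\Delta)$-negative extremal rays of $\NE(X/Z)$. Then $A$ is positive on $\Gamma$, and
\[
\lambda=\sup_{\gamma\in\Gamma}\frac{-(K_X+\Delta)\cdot\gamma}{A\cdot\gamma}.
\]
If $(X,B)$ is lc and $\Supp X_s\subseteq\lf B\rf$, then $(K_X+B)\cdot\gamma\ge-6$ on $\Gamma$ by Proposition \ref{prop: cone}. Such a $B$ is a convex combination of rational boundaries with the same properties, so $K_X+B$ takes only finitely many values on $\Gamma$ below any given bound. Hence the numerator takes finitely many values. Under either assumption on $A$, the denominator takes finitely many values below any bound. So the supremum is attained.
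\end{proof}

\begin{thm}\label{thm: flips}
If the contraction $f:X\to Z$ in Proposition \ref{prop: contraction} is small, then its flip exists.
\end{thm}

\begin{proof}
Put $D=f_*(K_X+\Delta)$ and $P=f(\Exc f)$. A \emph{model} is a normal variety $Y$, projective and birational over $Z$. In this proof, \emph{exceptional} means exceptional over $Z$ unless another base is named. Let $\Theta_Y$ be the sum of the strict transform of $\Delta$ and all exceptional prime divisors on $Y$.

The divisor $D$ is not $\bR$-Cartier. By Proposition \ref{prop: contraction}, the pushforward to $Z$ of an $\bR$-divisor $N$ on a model is the sum of $c(N)D$ and an $\bR$-Cartier divisor, for a unique $c(N)\in\bR$. For example, $c(K_Y+\Theta_Y)=1$. It follows that, on a $\bQ$-factorial model,
\begin{equation}\label{eq: span}
\text{if }c(N)\ne0,\text{ then }N\text{ and the exceptional divisors span }N^1(Y/Z).
\end{equation}

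Call a model $Y$ \emph{suitable} if it is $\bQ$-factorial, $(Y,\Theta_Y)$ is dlt, and every exceptional divisor on $Y$ that is an lc place of $(X,\Delta)$ maps into $P$. Then $(Y,\Theta_Y)$ is admissible, and the steps of a $(K_Y+\Theta_Y)$-MMP over $Z$ preserve suitability. If a model $W$ is an isomorphism over the regular locus of $Z\setminus P$, then a thrifty log resolution of $(W,\Supp\Theta_W)$ is suitable, because $(X,\Delta)$ is dlt. During an MMP we keep the same names for the model and for the transforms of divisors.

\medskip

\textbf{Step 1.} We show that a suitable model $Y$ with $K_Y+\Theta_Y$ nef over $Z$ is the flip.

Take a model $V$ with morphisms $u:V\to X$ and $v:V\to Y$, and put
\[
N=u^*(K_X+\Delta)-v^*(K_Y+\Theta_Y).
\]
This divisor is exceptional and anti-nef over $Z$. By the negativity lemma it is effective, and its support contains every fiber over $Z$ that it meets. There is an $N$-negative curve over each closed point of $P$, so $\Supp N$ contains the preimage of $P$.

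An exceptional divisor $E\subseteq Y$ would have coefficient $-a(E,X,\Delta)\le0$ in $N$, hence coefficient zero. It would thus be an lc place not mapping into $P$, which is excluded. So $Y\to Z$ is small. It is not an isomorphism, as $Z$ is not $\bQ$-factorial. By \eqref{eq: span}, the nef class $K_Y+\Theta_Y$ spans $N^1(Y/Z)$, so it is ample over $Z$.

\medskip

\textbf{Step 2.} We construct such a model when $\Delta$ is reduced.

All the boundaries $\Theta_Y$ are now reduced. By Theorem \ref{thm: special flips}(2), a flipping ray $\Sigma$ on a suitable model can be flipped once $\Theta_Y$ has components of both signs on $\Sigma$. Since $Y_s\cdot\Sigma=0$, this is the case whenever some vertical prime divisor is non-zero on $\Sigma$.

By Theorem \ref{thm: char 0}(2), there is $m>0$ such that $\bigoplus_{j\ge0}\cO_{Z_\eta}(jmD)$ is generated in degree one. Let $W\to Z$ be the normalized blow-up of the fractional ideal $\cO_Z(mD)$, and $M$ its tautological Cartier divisor. Then $M$ is ample over $Z$ and $c(M)=m$. The fiber $W_\eta$ is the flip of $f_\eta$, or $X_\eta$ itself if $f_\eta$ is an isomorphism. In particular $W_\eta\to Z_\eta$ is small and $(W_\eta,\Theta_W|_{W_\eta})$ is dlt. Let $Y\to W$ be a thrifty log resolution of $(W,\Theta_W)$, and write $M$ also for the pullback of $M$.

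\smallskip

First we run a $(K_Y+\Theta_Y)$-MMP over $W$. Let $g$ be a flipping contraction in it, with ray $\Sigma$. To see that the flip exists, we may assume that all vertical divisors vanish on $\Sigma$. As $M\cdot\Sigma=0$, \eqref{eq: span} gives a horizontal exceptional prime divisor $E$ with $E\cdot\Sigma\ne0$. Let $L$ be the pullback by $g$ of an ample divisor. Again by \eqref{eq: span},
\[
L\equiv_WF-G,
\]
where $F$ is vertical and $G$ is horizontal and exceptional. Thus $G\cdot\Sigma=0$. Both $G_\eta$ and $E_\eta$ are exceptional over $W_\eta$, and $-G_\eta$ is nef over $W_\eta$, so $G\ge0$. A general point of $E_\eta$ lies on a curve that is contracted over $W_\eta$, and $g$ does not contract this curve because $g$ is small. Such a curve is $G$-negative, so $E\subseteq\Supp G$. Therefore $G$ has components of both signs on $\Sigma$, and the flip exists.

By Remark \ref{rem: MMP}, we reach a suitable model $Y$ with $K_Y+\Theta_Y$ nef over $W$. On $Y_\eta$ this divisor is numerically equivalent over $W_\eta$ to
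\[
\sum a(E_\eta,W_\eta,\Theta_W|_{W_\eta})\,E_\eta,
\]
where $E$ runs over the horizontal exceptional divisors. The coefficients are positive because the resolution was thrifty. By the negativity lemma the sum is empty, so all exceptional divisors on $Y$ are now vertical.

\smallskip

Next, add a large multiple of $M$ to an ample divisor on $Y$, to obtain a divisor $A$ which is ample over $Z$ and has $c(A)>0$. Using Lemma \ref{lem: scaling}, run a $(K_Y+\Theta_Y)$-MMP over $Z$ with scaling of $A$. On each of its rays, some divisor $N=K_Y+\Theta_Y+\lambda A$ with $\lambda>0$ vanishes, and $c(N)=1+\lambda c(A)\neq0$. By \eqref{eq: span}, some exceptional divisor is non-zero on the ray. That divisor is vertical, so all the required flips exist. The MMP ends with a model as in Step 1.

\medskip

\textbf{Step 3.} In general, we follow \cite[Theorem 6.3]{Bir16} and use induction on the number of components of $\Delta$ with coefficient less than one. Step 2 is the base case.

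Let $S$ be a component with coefficient $0<b<1$, and let $Y$ be a thrifty log resolution of $(X,\Supp\Delta)$. By induction and Remark \ref{rem: MMP}, a $(K_Y+\Theta_Y+(1-b)S)$-MMP over $Z$ can be run and terminates. Its output is suitable. Starting from there, run a $(K_Y+\Theta_Y)$-MMP over $Z$ with scaling of $S$, using Lemma \ref{lem: scaling}. Each of its rays is $S$-positive, hence $(K_Y+\Theta_Y-bS)$-negative. A flip depends only on its ray, so the required flips exist by induction applied to the admissible pair $(Y,\Theta_Y-bS)$. Once more we end with a model as in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $K_X+\Delta$ is not nef, it has a negative extremal ray. Any such ray can be contracted by Proposition \ref{prop: contraction}, and flipped if necessary by Theorem \ref{thm: flips}. By Remark \ref{rem: MMP} this can be repeated, and the process stops with a minimal model or a Mori fiber space. The steps preserve both the pseudo-effectivity of the log canonical divisor and its failure. So the first outcome occurs exactly when $K_X+\Delta$ is pseudo-effective.

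If $A$ is an ample $\bQ$-divisor, Lemma \ref{lem: scaling} shows that the rays can be chosen by scaling of $A$. If $A$ is an ample $\bR$-divisor, rescale it so that $K_X+\Delta+A$ is nef. By the Bertini-type lemma \cite[Lemma 2.29]{BMP+20} (in the numbering used in \cite{XX21}), there is $0\le A'\sim_\bR A$ with $(X,\Delta+A')$ dlt. The step with scaling number $\lambda$ is crepant for $K_X+\Delta+\lambda A'$, and the scaling numbers do not increase. Hence the second assumption of Lemma \ref{lem: scaling} holds for $A'$ at every step.
\end{proof}

\end{document}
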